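\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mmse}{\operatorname{mmse}}

\title{Exact estimation and weak support recovery under arbitrary design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what it costs not to know the support in sparse linear regression, when the non-zero coefficients have magnitude at least $a$. We give a non-asymptotic answer for every identifiable design. Let $k$ be the largest number of variables that cannot be even weakly recovered when other variables are revealed. Up to a small shift of $a$ and a factor depending on the smallest sparse eigenvalue, the minimax excess risk over oracle least squares is $\sigma^2k\log(ep/k)$. When $k=0$ the excess is exactly zero: an estimator that knows neither the support nor $a$ dominates the oracle in finite samples. For the orthogonal design this happens at $a=\sigma(\sqrt{2\log(p-s)}+\sqrt{2\log\log(p-s)}+o(1))$, whatever the sparsity $s$.
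\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Consider the model
\[
Y=X\beta+\sigma\xi,\qquad \xi\sim\mathcal N(0,\mathbb I_n),
\]
where $X\in\mathbb R^{n\times p}$ is deterministic and $\sigma>0$ is known. The support $S=S_\beta$ has at most $s$ elements, where $1\le s\le p/2$ is given. We scale the design so that its columns satisfy $\|X_j\|\le1$. Our only assumption on it is
\[
\lambda:=\min\{\|Xv\|^2:\ \|v\|=1,\ |v|_0\le 2s\}>0 .
\]
Write $a(\beta)=\min_{j\in S}|\beta_j|$, with $a(0)=\infty$. Ndaoud \cite{N18} introduced the scaled minimax risk
\[
\phi(s,a)=\inf_{\hat\beta}\sup_{\beta\in\Omega_{s,a}}\E_\beta\|\hat\beta-\beta\|^2,
\qquad \Omega_{s,a}=\{\beta:\ |\beta|_0\le s,\ a(\beta)\ge a\}.
\]
If $\lambda=0$, large multiples of a sparse null vector show that $\phi(s,a)=\infty$ for all $a$. Our assumption is therefore necessary.

The benchmark is the risk of least squares on the true support. We define
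\[
\rho(\beta)=\sigma^2\big(\tr(X_S^\top X_S)^{-1}+s-|S|\big),\qquad
\Delta(a)=\inf_{\hat\beta}\sup_{\beta\in\Omega_{s,a}}\big\{\E_\beta\|\hat\beta-\beta\|^2-\rho(\beta)\big\}.
\]
For $|S|=s$, $\rho(\beta)$ is exactly the oracle risk. For $|S|<s$, it is at most the oracle risk of any model of size $s$ containing $S$, since each added column raises the trace by at least one. When $X=\mathbb I_p$, we have $\Delta(a)=\phi(s,a)-\sigma^2s$. We address three questions.
\begin{itemize}
\item For a general design, which support recovery problem determines the regret $\Delta(a)$?
\item Can the regret be exactly zero at finite $n$, $p$ and $a$, and from which scale on?
\item Can this be done without knowing $a$?
\end{itemize}
Proofs are collected in the Appendix.

{\bf Notation.} We put $\psi(k)=k\log(ep/k)$ and $\psi(0)=0$. This function increases on $[0,p]$, and $\psi(k)/k$ decreases. The projection on the span of $X_T$ is $P_T$. We write $\langle z\rangle=|z|\vee1$, and $\Phi$ for the standard normal distribution function. Positive absolute constants are denoted by $c$ and $C$. A selector is a possibly randomized, data-dependent subset of $\{1,\dots,p\}$.

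\subsection{Related literature}
\begin{itemize}
\item For $X=\mathbb I_p$ and $s/p\to0$, \cite{N18} shows that $\phi$ falls from order $\sigma^2s\log(p/s)$ to $(1+o(1))\sigma^2s$ near $a=\sigma\sqrt{2\log(p/s)}$. The same transition is obtained in \cite{N20}, by a fast adaptive algorithm, for designs whose restricted isometry constant tends to zero. These results locate the transition only for nearly orthogonal designs, and they leave a remainder $o(\sigma^2s)$.
\item Sharp thresholds for variable selection in the sequence model are given in \cite{BNST,ACR}. For Gaussian designs and binary signals, \cite{RXZ} proves an all-or-nothing transition for the Bayes risk.
\item For general designs, best subset selection recovers the support when $a\ge C\sigma\sqrt{\log(p)/\lambda}$ \cite{ZZ}. Margin conditions that are nearly necessary for this procedure appear in \cite{GZF,RTZ}. Such results reach the oracle through exact recovery, with high probability. The oracle property alone does not control the maximal risk \cite{LP}.
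\item Restricting a normal mean to a half-line or a cone with non-empty interior leaves the minimax risk unchanged, yet allows uniform improvements on the usual estimator \cite{Katz,MS}. We use this slack to pay for selection errors.
\end{itemize}

\subsection{Main contribution}
We define an integer $k_\eps(a)$, the largest number of variables that can be hidden at scale $a$. Hidden means that, even when other variables are revealed, no procedure finds a fraction $\eps$ of them with probability $\eps$. We prove that for every design
\begin{equation}\label{eq:main}
c\,\sigma^2\psi\big(k_\eps(a+w)\big)\ \le\ \Delta(a)\ \le\ C\lambda^{-2}\sigma^2\psi\big(k_\eps(a-w)\big).
\end{equation}
For fixed $\lambda$ and $\eps$, the shift $w$ is $\mathcal O(\sigma\log\log p)$, while the last transition occurs at a scale of at least $\sigma\sqrt{2\log p}-\mathcal O(\sigma)$. So the regret behaves as the classical sparse minimax risk, with $s$ replaced by the number of hidden variables.

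There is no remainder term in \eqref{eq:main}. If one percent of the variables can always be found with probability one percent, then after a shift by $w$ the minimax risk \emph{equals} that of the oracle. To our knowledge, this identity is new even for $X=\mathbb I_p$. A single estimator attains the upper bound for all $a$.

The proof has three steps. We first turn a weak selector into a very reliable estimator. This is a Gaussian blowing-up argument \cite{AGK,LHV}, combined with sample cloning and aggregation \cite{Nem}. We then combine the guarantees of all the subproblems by comparing two draws from the posterior, a device familiar from statistical physics. Finally, we push the selected coefficients \emph{away} from zero with the one-dimensional James--Stein formula \cite{Stein}. This gains an amount polynomial in the signal strength, whereas selection errors cost an exponentially small amount.

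\section{Hidden variables and lower bounds}

Fix $\eps\in(0,1/2]$. For a set $T$ and an integer $k\ge1$ with $|T|+k\le s$, let
\[
\Omega(T,k,a)=\{\beta:\ |S_\beta\setminus T|\le k,\ \ |\beta_j|\ge a\ \text{ for all } j\in S_\beta\setminus T\}.
\]
The variables in $T$ are revealed, and their coefficients are arbitrary.

\begin{definition}
The pair $(T,k)$ is \emph{$\eps$-easy} at scale $a$ if some selector $\hat S\subset T^c$ with $|\hat S|\le k$ satisfies
\[
\P_\beta\big(|S_\beta\setminus(T\cup\hat S)|\le(1-\eps)k\big)\ge\eps\qquad\text{for all }\beta\in\Omega(T,k,a).
\]
Otherwise it is \emph{$\eps$-hard}. We denote by $k_\eps(a)$ the largest $k$ occurring in an $\eps$-hard pair, and set $k_\eps(a)=0$ if there is none. For $a\le0$ we set $k_\eps(a)=s$.
\end{definition}

The function $k_\eps$ is non-increasing. It admits explicit bounds.

\begin{proposition}\label{prop:k}
Let $a>0$, $k\ge1$ and $|T|+k\le s$.
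\begin{enumerate}
\item[(i)] If $a/\sigma+5\sqrt{\log(1/\eps)}\le\sqrt{2\log(p/k)}$, then $(\emptyset,k)$ is $\eps$-hard.
\item[(ii)] If $(1-\eps)^3\lambda a^2/\sigma^2\ge2\log(ep/k)+\log(1/\eps)$, then $(T,k)$ is $\eps$-easy.
\item[(iii)] If some selector equals $S_\beta$ with probability at least $\eps$ for all $\beta\in\Omega_{s,a}$, then $k_\eps(a)=0$.
\end{enumerate}
\end{proposition}

From now on, $C_0$ is a sufficiently large absolute constant and
\[
\ell=\log\frac{e\log(ep)}{\lambda\eps},\qquad h=\frac{C_0\,\sigma\,\ell}{\sqrt{\lambda\eps}},\qquad w=2h .
\]
The lower bound comes from making the revealed coefficients very large and diffuse. They then cost their full oracle risk. For a prior $\pi$, let $\mmse_j(\pi)$ be the Bayes risk for estimating $\beta_j$.

\begin{lemma}\label{lem:low}
Let $0\le k\le s$ and $|T|=s-k$. For any finitely supported prior $\pi$ on $\Omega(T,k,a)$,
\[
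\Delta(a)\ge\sum_{j\notin T}\mmse_j(\pi)-k\sigma^2/\lambda .
\]
Moreover, $\Delta(a)\ge0$ and $\phi(s,a)\ge\sigma^2\max_{|S|=s}\tr(X_S^\top X_S)^{-1}$.
\end{lemma}

\begin{theorem}\label{th:low}
For every design and every $a>0$, we have $\Delta(a)\ge c\,\sigma^2\psi(k_\eps(a+w))$.
\end{theorem}

\section{Adaptive estimators that match the oracle}

The three intermediate results of this section are stated for $\sigma=1$. The first one amplifies weak recovery within one subproblem.

\begin{lemma}\label{lem:amp}
Let $0<b<a$, $\gamma=1-b/a$, $k\ge1$, $|T|+k\le s$ and $u\ge k+\log(1/\eps)$. There is a randomized estimator $\hat\theta$ with the following property. For all $\beta\in\Omega_{s,a}$ with $T\subset S$ and $|S\setminus T|\le k$, with probability at least $1-e^{-u}$,
\[
\|\hat\theta-(\mathbb I-P_T)X\beta\|^2\le C_1\Big(\psi(k_\eps(b))+\frac{\ell u}{\eps\gamma^2}\Big),
\]
where $C_1\ge1$ is an absolute constant.
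\end{lemma}

We next measure the loss from selecting a set $A$, and the slack available at $\beta$, by
\begin{align*}
\Lambda(\beta,A)&=\|(\mathbb I-P_A)X\beta\|^2+\psi(|A\triangle S|)+\log(e/\lambda)\one(A\ne S),\\
G(\beta)&=s-|S|+\sum_{j\in S}\langle\beta_j\rangle^{-2}.
\end{align*}

\begin{proposition}\label{prop:sel}
Let $c_0>0$, and let $C_0$ be large enough in terms of $c_0$. There is a selector $\hat S$ with $|\hat S|\le s$ such that, for all $s$-sparse $\beta$,
\[
\E_\beta\Lambda(\beta,\hat S)\le C(c_0)\lambda^{-1}\psi\big(k_\eps(a(\beta)-w)\big)+c_0\lambda G(\beta).
\]
\end{proposition}

For $|A|\le s$, let $Z^A\in\mathbb R^p$ be the least squares estimator on $A$, completed by zeros. Define, coordinate by coordinate,
\[
\delta^A=Z^A+g(Z^A),\qquad g(z)=z/\langle z\rangle^2 .
\]

\begin{proposition}\label{prop:js}
There is an absolute constant $C_*$ such that, for any selector with $|\hat S|\le s$ and any $s$-sparse $\beta$,
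\[
\E_\beta\|\delta^{\hat S}-\beta\|^2\le\rho(\beta)-\frac{G(\beta)}{12}
+\frac{C_*}{\lambda}\Big(\E_\beta\Lambda(\beta,\hat S)+s\one(a(\beta)<w)\Big).
\]
\end{proposition}

The selector and the fit may use the same data. Together, these results give our main theorem.

\begin{theorem}\label{th:up}
For every design there is an estimator $\hat\beta$, depending only on $X,s,\sigma,\eps$, such that for all $s$-sparse $\beta$,
\[
\E_\beta\|\hat\beta-\beta\|^2<\rho(\beta)+C\lambda^{-2}\sigma^2\psi\big(k_\eps(a(\beta)-w)\big).
\]
\end{theorem}

Define the thresholds for exact estimation and for weak recovery by
\[
a_{\rm est}=\inf\{a>0:\Delta(a)=0\},\qquad a_{\rm weak}=\inf\{a>0:k_\eps(a)=0\}.
\]

\begin{corollary}\label{cor:main}
The bounds \eqref{eq:main} hold, and $|a_{\rm est}-a_{\rm weak}|\le w$. For all $a>a_{\rm est}$,
\[
\phi(s,a)=\sigma^2\max_{|S|=s}\tr(X_S^\top X_S)^{-1}.
\]
\end{corollary}

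For fixed $\eps$, Proposition~\ref{prop:k}(i) shows that $a_{\rm est}/a_{\rm weak}\to1$ whenever $\lambda\log p/(\log\log p)^2\to\infty$. No other relation between $n$, $p$ and $s$ is needed. By part (iii), exact recovery at scale $a$ with probability $\eps$ implies $\Delta(a+w)=0$.

\begin{corollary}\label{cor:exp}
Let $p\to\infty$, $\lambda\to\lambda_0>0$, $s=p^{\alpha+o(1)}$ and $a=\sigma\sqrt{2r\log p}$, with $r>0$ fixed. Then
\begin{itemize}
\item $\Delta(a)\ge\sigma^2p^{\min(\alpha,\,1-r)+o(1)}$ if $r<1$;
\item $\Delta(a)\le\sigma^2p^{\min(\alpha,\,1-\lambda_0r)+o(1)}$ if $\lambda_0r\le1$;
\item $\Delta(a)=0$ for all large $p$ if $\lambda_0r>1$.
\end{itemize}
\end{corollary}

When $\lambda_0=1$ these bounds match. In general they place $a_{\rm est}$ between $\sigma\sqrt{2\log p}$ and $\sigma\sqrt{2\log(p)/\lambda}$, up to factors $1+o(1)$. The upper value is attained by the design that appends the row $\sqrt{1-\lambda}\,(1,\dots,1)$ to $\sqrt\lambda\,\mathbb I_p$. Indeed, that row carries no information under the prior used for Proposition~\ref{prop:k}(i) with $k=1$.

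\section{The orthogonal design}

For $X=\mathbb I_p$ we obtain an explicit estimator and the second-order term of the threshold. In this section any $1\le s<p$ is allowed. Take $\sigma=1$, put $N=p-s$ and $t=\sqrt{2\log N+4\log\log N}$, and define
\begin{equation}\label{eq:est}
\hat\beta_j=\big(Y_j+\operatorname{sign}(Y_j)\,g(|Y_j|-t)\big)\,
\one\big(|Y_j|>t\text{ and }|Y_j|\text{ is among the $s$ largest}\big).
\end{equation}

\begin{theorem}\label{th:orth}
Let $a^*=\sqrt{2\log N}+\sqrt{2\log\log N}$. For every $\delta>0$ there is $N_0$ such that the following holds for all $N\ge N_0$ and all $s\ge1$. If $a\le a^*-\delta$, then $\phi(s,a)>s$. If $a\ge a^*+\delta$, then $\phi(s,a)=s$ and the estimator \eqref{eq:est} is exactly minimax.
\end{theorem}

For $s=p^\alpha$ with $0<\alpha<1$, exact recovery requires $a\ge(1+\sqrt\alpha-o(1))\sqrt{2\log p}$ \cite{BNST}. There is thus a wide range in which the support cannot be recovered, and yet knowing it would not lower the minimax risk at all. Selecting the $k$ largest observations outside $T$ shows that $a_{\rm weak}=\sqrt{2\log p}+\mathcal O(1)$ for fixed $\eps$ and $s\le p/2$. Hence the shift $w$ in Corollary~\ref{cor:main} cannot be of smaller order than $\sigma\sqrt{\log\log p}$.

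\section{Conclusion}

For any identifiable design, the price of an unknown support is governed by weak recovery in subproblems, and it vanishes at a finite scale. The general estimator is obtained through a minimax theorem. It uses $s$ and $\sigma$, and we make no claim about its computation. We also do not claim that the shift $w$ or the factor $\lambda^{-2}$ is optimal.

\appendix
\section*{Appendix}

By scaling we take $\sigma=1$. We use four standard facts.
\begin{enumerate}
\item[(F1)] Consider a finite action set and a real-valued loss. If, for each finitely supported prior, some rule has average risk at most $0$, then one randomized rule has risk at most $0$ at every parameter. Indeed, the rules form a weak-$*$ compact convex set on which the risks are continuous and affine. One applies the minimax theorem to finite sets of parameters and concludes by compactness.
\item[(F2)] For measurable $F$, $\P(\operatorname{dist}(\xi,F)\ge t)\le e^{-t^2/4}/\P(\xi\in F)$ \cite{Maurey}.
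\item[(F3)] Given $M$ projections $\Pi$ of rank at most $d$, we have $\max\|\Pi\xi\|^2\le C(d+\log M+u)$ with probability at least $1-e^{-2u}$. There are at most $e^{\psi(k)}$ subsets of size at most $k$.
\item[(F4)] The derivative of the mutual information $t\mapsto I(\theta;\sqrt t\,\theta+\xi)$ is half the corresponding Bayes risk $\mmse(t)$ \cite{GSV}.
\end{enumerate}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:k}}]
(i) Take $k$ disjoint blocks of size $M=\lfloor p/k\rfloor$. In each block, independently, place one coefficient equal to $a$ at a uniform position. Fix a block $B$, let $j_*$ be its position, and reveal the positions in the other blocks. Let $L_j$ be the likelihood ratio of position $j$ against an empty block, and let $q_j=L_j/\sum_{i\in B}L_i$ be the posterior. With $\eta=\eps^2/4$,
\[
\P(j_*\in\hat S)\le\eta\,\E|\hat S\cap B|+\P(q_{j_*}>\eta).
\]
At most $1/\eta$ of the $q_j$ exceed $\eta$. A change of measure to the empty block therefore gives $\P(q_{j_*}>\eta,\ L_{j_*}\le\eta^2M)\le\eta$.

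Given $j_*$, the variable $\log L_{j_*}$ is $\mathcal N(b^2/2,b^2)$ with $b\le a$. Put $z=2\sqrt{\log(1/\eps)}$. Since $\eta^2M\ge\eps^9p/k$, the assumption implies $\log(\eta^2M)\ge a^2/2+za$. Thus $\P(L_{j_*}>\eta^2M)\le\Phi(-z)<\eps^2/2$. Summing over the blocks gives $\E|\hat S\cap S|<\eps^2k$. By Markov's inequality, the probability of success is less than $\eps$.

(ii) Fix a finitely supported prior on $\Omega(T,k,a)$. Let $\theta=(\mathbb I-P_T)X\beta$ and $R=S\setminus T$. Draw $(\theta',R')$ from the posterior given $(\mathbb I-P_T)Y$. Write $I_t$ for the information in (F4). The entropy of $R$ is at most $\psi(k)$. Given $R$, the vector $\theta$ lies in a space of dimension at most $k$, so its conditional Bayes risk is at most $k/t$. Applying (F4) with and without conditioning on $R$,
\[
\frac{1-\eps}2\mmse(1)\le I_1-I_\eps\le\psi(k)+\frac k2\log\frac1\eps .
\]
On the other hand,
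\[
2\mmse(1)=\E\|\theta-\theta'\|^2\ge\lambda a^2\E|R\triangle R'|=2\lambda a^2\E|R\setminus R'|.
\]
The assumption gives $\E|R\setminus R'|\le(1-\eps)^2k$. By Markov's inequality, $R'$ succeeds with probability at least $\eps$. We conclude by (F1).

(iii) A finitely supported prior on $\Omega(T,k,a)$ becomes a prior on $\Omega_{s,a}$ after adding a fixed, large vector $v$ supported on $T$. Apply the given selector to $Y+Xv$ and remove $T$, returning $\emptyset$ if more than $k$ elements remain. Then use (F1).
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:low}}]
Let $\beta\sim\pi$. Independently, let $U$ be supported on $T$, with independent coordinates having the cosine-squared density on $[M,M+R]$. This density has Fisher information $4\pi^2/R^2$. For $M$ large, $\tilde\beta=\beta+U$ belongs to $\Omega_{s,a}$ and its support contains $T$.

The observation associated with $\tilde\beta$ is $Y+XU$, a randomization of $Y$. Any estimator therefore has risk at least $\mmse_j(\pi)$ on each coordinate $j\notin T$. Conditionally on $\beta$, the van Trees inequality \cite{GL} bounds its risk on $T$ from below by $\tr(X_T^\top X_T+4\pi^2R^{-2}\mathbb I)^{-1}$. By eigenvalue interlacing and $\lambda\le1$,
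\[
\rho(\tilde\beta)\le\tr(X_T^\top X_T)^{-1}+k/\lambda .
\]
Let $R\to\infty$. The last two claims follow from the same argument with $k=0$ and $\beta=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:low}}]
Suppose that $(T,k)$ is $1/2$-hard at a scale $b$ with $\lambda b^2\ge32$. By (F1), there is a finitely supported prior $\pi$ on $\Omega(T,k,b)$ under which every selector misses more than $k/2$ variables with probability above $1/2$.

Select the $k$ coordinates outside $T$ on which the posterior mean $\bar\beta$ is largest in absolute value. The missed variables $j$ can be matched with distinct selected variables $i\notin S$. Each such pair satisfies $(\bar\beta_j-\beta_j)^2+\bar\beta_i^2\ge b^2/2$. Hence $\sum_{j\notin T}\mmse_j(\pi)\ge kb^2/8$.

Since $2s\le p$, there are two disjoint subsets of $T^c$ of size $s-k-|T|$. One of them, say $F$, carries at most half of this sum. Lemma~\ref{lem:low} applied to $T\cup F$ gives
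\begin{equation}\label{eq:low}
\Delta(b)\ge kb^2/16-k/\lambda\ge kb^2/32 .
\end{equation}
Now assume $k=k_\eps(a+w)\ge1$. An $\eps$-hard pair is $1/2$-hard, so \eqref{eq:low} applies with $b=a+w$. By Proposition~\ref{prop:k}(i), it also applies with $b=\sqrt{2\log(p/k)}-5$ when this value is larger. The larger of the two values satisfies $b^2\ge c\log(ep/k)$, and $\Delta(a)\ge\Delta(b)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:amp}}]
Put $\kappa=k_\eps(b)$ and $\theta=(\mathbb I-P_T)X\beta$. Let $\zeta$ be an independent standard Gaussian vector. The vectors $Y_1=Y+\sqrt\gamma\,\zeta$ and $Y_2=Y-\zeta/\sqrt\gamma$ are independent with mean $X\beta$. Their noise variances are $1+\gamma\le2$ and $1+1/\gamma\le2/\gamma$.

Set $k_0=k$ and $k_{j+1}=\lfloor(1-\eps)k_j\rfloor$. Let $L$ be the first index with $k_L\le\kappa\vee(k/\log(ep))$. Then $L\le\min(k,\ell/\eps)$ and $\psi(k_L)\le\psi(\kappa)+k$.

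\emph{One trial.} Start from $T_0=T$. For $j<L$ we have $k_j>\kappa$, so $(T_j,k_j)$ is $\eps$-easy at scale $b$. Apply its selector to
\[
(Y_1+\sqrt\gamma\,\zeta')/\sqrt{1+2\gamma},
\]
with a fresh standard Gaussian $\zeta'$. Choose uniformly a subset of its output with at most $k_j-k_{j+1}$ elements, and add it to $T_j$ to form $T_{j+1}$. This preserves $|T_j|+k_j\le s$. The trial returns a point nearest to $(\mathbb I-P_T)Y_1$ in the union of the spaces $(\mathbb I-P_T)\operatorname{span}(X_{T_L\cup V})$, $|V|\le k_L$.

\emph{The estimator.} Run $M=\lceil2u\exp(36\ell u/(\eps\gamma))\rceil$ trials, independently given $Y_1$. Let $\hat\theta$ be the output nearest to $Y_2$.

\emph{Analysis.} Call $(j,U)$ good if $T\subset U\subset S$, $|S\setminus U|\le k_j$ and $|U|+k_j\le s$. The pair $(0,T)$ is good, and at most $k2^k\le4^k$ good pairs have $j<L$. For such a pair, let $Q(y)$ be the probability that its selector succeeds, given $Y_1=y$.

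The input of the selector has unit noise variance. Its coefficient vector lies in $\Omega(U,k_j,b)$, because $a/\sqrt{1+2\gamma}\ge b$. Thus $\E Q(Y_1)\ge\eps$, and so $\P(Q(Y_1)\ge\eps/2)\ge\eps/2$. A change of measure in $\zeta'$ and the Cauchy--Schwarz inequality give
\[
Q(y')\ge Q(y)^2\exp(-\|y-y'\|^2/\gamma).
\]
By (F2), the squared distance from $Y_1$ to $\{Q\ge\eps/2\}$ is below $32u$, except with probability $(2/\eps)e^{-4u}$. Since $4^k\cdot2/\eps\le e^{2u}$, with probability at least $1-e^{-2u}$ all these good pairs satisfy
\[
2^{-k}Q(Y_1)\ge2^{-k}(\eps/2)^2e^{-32u/\gamma}\ge e^{-36u/\gamma}.
\]
Suppose that $(j,T_j)$ is good and its selector $\hat S$ succeeds. With probability at least $2^{-k}$, the added set is a subset of $\hat S\cap S$ of size $\min(|\hat S\cap S|,k_j-k_{j+1})$. In that case $(j+1,T_{j+1})$ is good. Each trial therefore ends in a good pair with conditional probability at least $e^{-36\ell u/(\eps\gamma)}$. Some trial does so, except with probability $e^{-2u}$.

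For such a trial, $\theta$ belongs to the union defining its output $\tilde\theta$. Hence
\[
\|\tilde\theta-\theta\|\le2\max_{|V|\le k_L}\|(P_{S\cup V}-P_T)(Y_1-X\beta)\|.
\]
These projections have rank at most $2k$. By (F3), the right side squared is at most $C(k+\psi(\kappa)+u)$, except with probability $e^{-2u}$.

Finally, $\|Y_2-\hat\theta\|\le\|Y_2-\tilde\theta\|$ implies
\[
\|\hat\theta-\theta\|\le\|\tilde\theta-\theta\|+2\max_v|v^\top(Y_2-X\beta)|,
\]
where $v$ ranges over the normalized differences of two outputs. These are independent of $Y_2$. By (F3), the squared maximum is at most $C(\log M+u)/\gamma\le C\ell u/(\eps\gamma^2)$, except with probability $e^{-2u}$. The total failure probability is at most $4e^{-2u}\le e^{-u}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:sel}}]
Let $J=\lceil\sqrt{\log(ep)}\rceil+1$. Note that $J$, $\ell$, $\log(ep)$, $1/\lambda$ and $1/\eps$ are all at most $e^\ell$. Put
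\[
\kappa_i=k_\eps((i-1)h),\qquad K_i=\psi(\kappa_i),\qquad 1\le i\le J.
\]
Then $\kappa_1=s$, and $\kappa_J=0$ by Proposition~\ref{prop:k}(ii). Let $i(\beta)$ be the largest $i\le J$ with $a(\beta)\ge ih$, or $1$ if there is none. We have $K_{i(\beta)}\le\psi(k_\eps(a(\beta)-w))$.

Fix a finitely supported prior $\pi$ on $s$-sparse vectors. Draw $\beta'$ from the posterior, and let $S'$ be its support. By (F1), it suffices to prove
\begin{equation}\label{eq:goal}
\E\Lambda(\beta,S')\le C(c_0)\lambda^{-1}\E K_{i(\beta)}+c_0\lambda\E G(\beta).
\end{equation}
The pairs $(\beta,Y)$ and $(\beta',Y)$ have the same law. In particular, $I=\min(i(\beta),i(\beta'))$ satisfies $\E K_I\le2\E K_{i(\beta)}$. Put $m=|S\triangle S'|$ and $D=\|(\mathbb I-P_{S\cap S'})X(\beta-\beta')\|$. Then
\begin{equation}\label{eq:D}
\|(\mathbb I-P_{S'})X\beta\|\le D,\qquad
D^2\ge\lambda\big(\|\beta_{S\setminus S'}\|^2+\|\beta'_{S'\setminus S}\|^2\big).
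\end{equation}
Both $D$ and $\Lambda(\beta,S')$ vanish when $S=S'$.

\emph{Step 1: restricting the prior.} Let $\mathcal C$ be a set of parameters and $T$ a set of indices. Suppose that some estimator of $(\mathbb I-P_T)X\beta$ has squared error at most $x/4$ with probability at least $1-e^{-u}$, uniformly on $\mathcal C$. We claim that
\begin{equation}\label{eq:res}
\P\big(\beta,\beta'\in\mathcal C,\ \|(\mathbb I-P_T)X(\beta-\beta')\|^2>x\big)\le2e^{-u}\pi(\mathcal C).
\end{equation}
Let $f_v$ be the density of $Y$ under the parameter $v$, and $f_\pi$ its mixture under $\pi$. The pair $(v,v')$ has probability $\pi(v)\pi(v')\int f_vf_{v'}/f_\pi$. Since $f_\pi\ge\pi(\mathcal C)f_{\pi(\cdot|\mathcal C)}$, the left side of \eqref{eq:res} is at most $\pi(\mathcal C)$ times the same probability under the prior $\pi(\cdot|\mathcal C)$. On this event the estimator is farther than $\sqrt x/2$ from one of the two draws. Each of these failures has probability at most $e^{-u}$, which proves the claim.

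\emph{Step 2: $I=i\ge2$ and large $D$.} Define
\[
r=\frac{\eps}{8C_1\ell i^2},\qquad B=\frac{C_0^2}{8C_1},\qquad x_i=8C_1K_i\vee\frac{\lambda(ih)^2}2,\qquad
H(\beta)=\sum_{j\in S}e^{-\lambda r\beta_j^2/16}.
\]
Then $r\lambda(ih)^2=B\ell$ and $1/r\le8C_1e^{4\ell}$. We may assume $B\ge16$. Fix $x\ge x_i$ and put $y=2x/\lambda$. For $|T|<s$, let
\[
\mathcal C_T=\{\beta\in\Omega_{s,ih}:\ T\subset S,\ \|\beta_{S\setminus T}\|^2\le y,\ H(\beta)\le rx/8\}.
\]
Apply Lemma~\ref{lem:amp} with $a=ih$, $b=(i-1)h$, $u=rx$ and $k=\min(s-|T|,\lfloor y/(ih)^2\rfloor)$. This is allowed because $k\ge1$ and $u\ge kB\ell/2$. The error bound of the lemma is $C_1K_i+x/8\le x/4$. Hence \eqref{eq:res} holds for $\mathcal C_T$ with $u=rx$.

A given $\beta$ belongs to $\mathcal C_T$ for at most
\[
e^{\lambda ry/16}\prod_{j\in S}\big(1+e^{-\lambda r\beta_j^2/16}\big)\le e^{rx/4}
\]
sets $T$. If it belongs to one of them, then either $|S|<s$ or some $j\in S$ has $\beta_j^2\le y$. In both cases $G(\beta)\ge1/y$. Therefore
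\begin{equation}\label{eq:count}
\sum_{|T|<s}\pi(\mathcal C_T)\le y\,e^{rx/4}\,\E G(\beta).
\end{equation}
Consider the event $\{I=i,\ x<D^2\le2x\}$. By \eqref{eq:D}, either $\beta$ and $\beta'$ both lie in $\mathcal C_{S\cap S'}$, or $D^2\le16(H(\beta)+H(\beta'))/r$. By \eqref{eq:res} and \eqref{eq:count}, the first alternative has probability at most $2ye^{-3rx/4}\E G(\beta)$. Summing over $x=x_i,2x_i,4x_i,\dots$ gives
\[
\E[D^2;\,I=i,\,D^2>x_i]\le\frac{Ce^{-rx_i/2}}{\lambda r^2}\E G(\beta)+\frac{32}r\E[H(\beta);\,\beta\in\Omega_{s,ih}].
\]
We have $rx_i\ge B\ell/2$. The function $z\mapsto ze^{-\lambda rz/16}$ decreases for $z\ge(ih)^2$, so $H(\beta)\le(ih)^2e^{-B\ell/16}G(\beta)$ on $\Omega_{s,ih}$. The right side is thus at most $CBe^{10\ell-B\ell/16}\E G(\beta)$.

When $I=i$ and $S\ne S'$, \eqref{eq:D} gives $D^2\ge\lambda(ih)^2m\ge\ell m$. Consequently
\begin{equation}\label{eq:Lam}
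\Lambda(\beta,S')\le2D^2+\psi(m)\le3e^\ell D^2 .
\end{equation}
After summing over $2\le i\le J$, these events contribute at most $CBe^{12\ell-B\ell/16}\E G(\beta)$ to $\E\Lambda$. For $C_0$ large, this is at most $c_0\lambda\E G(\beta)/2$.

\emph{Step 3: $I=i\ge2$, $S\ne S'$ and $D^2\le x_i$.} Since $D^2\ge\lambda(ih)^2$, we must have $D^2\le8C_1K_i$ and $\kappa_i\ge1$. If $\kappa_i=s$, then $\psi(m)\le2K_i$.

If $\kappa_i<s$, then $(\emptyset,\kappa_i+1)$ is $\eps$-easy at scale $(i-1)h$. Proposition~\ref{prop:k}(i) and $h\ge5\sqrt\ell$ give $2\log(p/(\kappa_i+1))\le(ih)^2$. Hence $\log(ep/\kappa_i)\le(ih)^2$. It follows that
\[
m\le\frac{D^2}{\lambda(ih)^2}\le\frac{8C_1\kappa_i}\lambda,\qquad\text{so}\qquad\psi(m)\le\frac{8C_1K_i}\lambda .
\]
In both cases, \eqref{eq:Lam} gives $\Lambda(\beta,S')\le CK_I/\lambda$.

\emph{Step 4: $I=1$.} Here $\Lambda(\beta,S')\le D^2+CK_1/\lambda$. Put $r=1/(8C_1)$ and $x_1=C_2K_1/\lambda$, with $C_2\ge32C_1$. For $x\ge x_1$, $y=2x/\lambda$ and $|T|<s$, let $\mathcal C_T$ consist of all $s$-sparse $\beta$ with $T\subset S$ and $\|\beta_{S\setminus T}\|^2\le y$.

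By (F3), least squares over all $s$-sparse vectors has squared prediction error at most $C_1(K_1+u)$ with probability at least $1-e^{-u}$, provided $C_1$ was chosen large enough. Thus \eqref{eq:res} holds with $u=rx$. Inequality \eqref{eq:count} also holds, because $2^s\le e^{rx/4}$. The same dyadic sum gives
\[
\E[D^2;\,D^2>x_1]\le C\lambda^{-1}e^{-C_2/(16C_1\lambda)}\E G(\beta)\le c_0\lambda\E G(\beta)/2
\]
for $C_2$ large in terms of $c_0$. The rest of the event $\{I=1\}$ contributes at most $C(c_0)\lambda^{-1}K_1\P(I=1)$. Steps 2--4 prove \eqref{eq:goal}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:js}}]
Write $Z=Z^S$, $\Gamma=(X_S^\top X_S)^{-1}$, $\tau=Z-\beta$ and
\[
R^2=\sum_{j\in S}\frac{1+\tau_j^2}{\langle Z_j\rangle^2}.
\]

\emph{Step 1: the gain on the true support.} Stein's identity gives
\[
\E\|\delta^S-\beta\|^2=\tr\Gamma+\sum_{j\in S}\E\big[g(Z_j)^2+2\Gamma_{jj}g'(Z_j)\big],\qquad 1\le\Gamma_{jj}\le1/\lambda .
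\]
The integrand is at most $-\Gamma_{jj}/Z_j^2$ when $|Z_j|>1$, and at most $3\Gamma_{jj}$ always. Suppose that $\lambda\beta_j^2\ge C\log(e/\lambda)$. Then $|\beta_j|\ge10$ and
\[
\P(|\tau_j|>|\beta_j|/2)\le2e^{-\lambda\beta_j^2/8}\le\beta_j^{-4}.
\]
Splitting on this event, and using Cauchy--Schwarz for the second bound, we get
\begin{equation}\label{eq:stein}
\E\big[g(Z_j)^2+2\Gamma_{jj}g'(Z_j)\big]\le-\frac{\Gamma_{jj}}{3\beta_j^2},\qquad
\E\frac{1+\tau_j^2}{\langle Z_j\rangle^2}\le\frac{11\Gamma_{jj}}{\beta_j^2}.
\end{equation}
If $a(\beta)\ge w$, this applies to all $j\in S$. Otherwise we use the crude bounds $3/\lambda$ and $2/\lambda$, together with $G\le s$. In both cases,
\begin{equation}\label{eq:gain}
\E\big[\|\delta^S-\beta\|^2+R^2/66\big]\le\rho(\beta)-G(\beta)/6+6\lambda^{-1}s\one(a(\beta)<w).
\end{equation}

\emph{Step 2: a wrong support.} Fix $A\ne S$ with $|A|\le s$. Put $m=|A\triangle S|$, $d=Z^A-Z$ and $b_A=\|(\mathbb I-P_A)X\beta\|$. The linear maps $Y\mapsto d$ and $P_A-P_S$ vanish on the span of $X_{A\cap S}$ and on the orthogonal complement of the span of $X_{A\cup S}$. So both have rank at most $m$. Let $\Pi_A$ be the projection on the range of the first map.

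The function $g$ is $1$-Lipschitz. It also satisfies $|g(z)|\le1/\langle z\rangle$ and $|g(z+v)-g(z)|\le4|v|/\langle z\rangle$. Therefore
\begin{align*}
\|\delta^A-\beta\|^2-\|\delta^S-\beta\|^2
&=\|\delta^A-\delta^S\|^2+2(\delta^A-\delta^S)^\top g(Z)+2d^\top\tau+2(g(Z^A)-g(Z))^\top\tau\\
&\le4\|d\|^2+12\|d\|R+2\|d\|\,\|\Pi_A\tau\|\\
&\le R^2/66+C\|d\|^2+\|\Pi_A\tau\|^2 .
\end{align*}
Moreover, $\lambda\|d\|^2\le\|Xd\|^2\le2b_A^2+2\|(P_A-P_S)\xi\|^2$. Hence
\begin{equation}\label{eq:wrong}
\|\delta^A-\beta\|^2\le\|\delta^S-\beta\|^2+\frac{R^2}{66}+\frac C\lambda(b_A^2+W_A),\qquad
W_A=\|(P_A-P_S)\xi\|^2+\lambda\|\Pi_A\tau\|^2 .
\end{equation}

\emph{Step 3: a data-dependent support.} Each term of $W_A$ is the squared norm of the image of $\xi$ under a contraction of rank at most $m$. By Cauchy--Schwarz, $\E e^{W_A/8}\le2^{m/2}$. For a constant $C_3\ge1$, put
\[
t_A=8\big(2\psi(m)+b_A^2+\log(C_3/\lambda^2)\big)\le C\Lambda(\beta,A).
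\]
We claim that $e^{-b_A^2}\le G(\beta)/\lambda$. This is clear if $G(\beta)\ge1$. Otherwise $|S|=s$, so some $j\in S$ lies outside $A$, and $b_A^2\ge\lambda\beta_j^2\ge\lambda/G(\beta)$.

At most $e^{\psi(m)}$ sets $A$ correspond to each $m$, and $\psi(m)\ge m$. Therefore
\[
\sum_{A\ne S}\E(W_A-t_A)_+\le\frac{8\lambda G(\beta)}{C_3}\sum_{m\ge1}2^{m/2}e^{-m}\le\frac{16\lambda G(\beta)}{C_3}.
\]
It follows that
\[
\E[W_{\hat S};\hat S\ne S]\le C\E\Lambda(\beta,\hat S)+16\lambda G(\beta)/C_3 .
\]
Insert this in \eqref{eq:wrong} and use \eqref{eq:gain}. Taking $C_3$ to be a large absolute constant completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:up}}]
Apply Proposition~\ref{prop:js} to the selector of Proposition~\ref{prop:sel}, with $c_0=1/(24C_*)$. If $a(\beta)<w$, then $k_\eps(a(\beta)-w)=s\le\psi(s)$. In all cases,
\[
\E_\beta\|\delta^{\hat S}-\beta\|^2\le\rho(\beta)-G(\beta)/24+C\lambda^{-2}\psi(k_\eps(a(\beta)-w)),
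\]
and $G(\beta)>0$. The estimator $\hat\beta=\E(\delta^{\hat S}\mid Y)$ is non-randomized and has no larger risk.
\end{proof}

\begin{proof}[\textbf{Proof of Corollaries \ref{cor:main} and \ref{cor:exp}}]
Theorems~\ref{th:low} and~\ref{th:up} give \eqref{eq:main}. Thus $\Delta(a)>0$ for $a<a_{\rm weak}-w$, and $\Delta(a)=0$ for $a>a_{\rm weak}+w$. The formula for $\phi$ follows from Lemma~\ref{lem:low} and $\phi\le\sup\rho+\Delta$.

For Corollary~\ref{cor:exp}, take $\eps=(\log p)^{-1/2}$, so that $w=o(\sqrt{\log p})$. Proposition~\ref{prop:k} gives
\[
k_\eps(a+w)\ge\min\big(s,\lfloor p^{1-r+o(1)}\rfloor\big),\qquad
k_\eps(a-w)\le\min\big(s,p^{1-\lambda_0r+o(1)}\big).
\]
Use \eqref{eq:main}, the bounds $k\le\psi(k)\le k\log(ep)$, and the fact that $k_\eps$ is an integer.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:orth}}]
\emph{Lower bounds.} Lemma~\ref{lem:low} does not use $s\le p/2$, and it gives $\phi\ge s$. By monotonicity it remains to treat $a=a^*-\delta$.

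Fix $|T|=s-1$, and put one coefficient equal to $a$ at a uniform position $j_*\notin T$. If $q$ is the posterior of the position, then $\sum_{j\notin T}\mmse_j=a^2\E(1-q_{j_*})$. We have $q_{j_*}\le1/2$ as soon as another observation outside $T$ exceeds $Y_{j_*}$. So this sum is at least
\[
\frac{a^2}2\,\P\Big(\max_{i\le N}\xi_i>\sqrt{2\log N}-\frac\delta2\Big)\,\Phi\Big(-\sqrt{2\log\log N}+\frac\delta2\Big).
\]
This tends to infinity with $N$. Lemma~\ref{lem:low} gives $\phi(s,a)>s$ for large $N$.

\emph{Upper bound.} Let $d=s-|S|$, so that there are $N+d$ null coordinates. The Gaussian tail bound gives
\[
F(y):=N\,\E\big[(1+|\xi_1|)^2;\ |\xi_1|>t\vee|y|\big]\le Ct^{-3}e^{-(|y|-t)_+}.
\]
If $d\ge1$, the null coordinates contribute at most $(N+d)F(0)/N\le2dF(0)\le d$ to the risk. If $d=0$, a retained null coordinate exceeds both $t$ and some $|Y_j|$ with $j\in S$. Their contribution is then at most $\sum_{j\in S}\E F(Y_j)$.

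Let $j\in S$. By symmetry we may write $\beta_j=t+v$. Since $t-\sqrt{2\log N}\to0$, we have $v\ge v_0=\sqrt{2\log\log N}+\delta/2$ for large $N$. If $|Y_j|>t$ and $j$ is discarded, then at least $d+1$ null observations exceed $|Y_j|$. By Markov's inequality, the conditional probability of this is at most $F(Y_j)/t^2$. Therefore
\[
\E(\hat\beta_j-\beta_j)^2\le\E\big(\xi_j+g(v+\xi_j)\big)^2+\frac{\beta_j^2}{t^2}\E F(Y_j)
+\E\big[\beta_j^2+(1+|\xi_j|)^2;\ \xi_j\le-v\big].
\]
By Stein's identity and \eqref{eq:stein}, the first term is at most $1-1/(3v^2)$. Also $\E F(Y_j)\le Ct^{-3}e^{-v}$. Thus
\[
\E(\hat\beta_j-\beta_j)^2+\E F(Y_j)\le1-\frac1{3v^2}+C(1+v^2)t^{-3}e^{-v}+C(t^2+v^2)e^{-v^2/2}.
\]
Since $t^2e^{-v_0^2/2}\le C\exp(-\frac\delta2\sqrt{2\log\log N})$, the last two terms are $o(v^{-2})$ uniformly in $v\ge v_0$. The left side is therefore at most $1$ for large $N$. The total risk is at most $|S|+d=s$.
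\end{proof}

\end{document}
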